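\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\fr}[1]{\langle #1\rangle}
\setenumerate[0]{label=(\roman*), ref=\roman*}

\begin{document}
\title{A short construction of nearly consecutive sequences\\
without long arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fox and Schildkraut showed that, for each fixed $r\geq 2$, an increasing
sequence of integers with gaps at most $r$ can have length
$\Omega_r(r^k/k^2)$ and still avoid $k$-term arithmetic progressions. We give
a simpler proof. Our sequence lists the integer times at which a point, moving
around a circle at a slightly random speed, lies in a fixed arc.
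\end{abstract}

\section{Introduction}

Throughout, $[N]=\{1,\ldots,N\}$, and $\fr{x}\in[0,1)$ is the fractional part
of a real number $x$.

We abbreviate ``$k$-term arithmetic progression'' to \emph{$k$-AP}. An
increasing sequence of integers has the \emph{$r$-gap property} if neighboring
terms differ by at most $r$; when $r=2$, it is called \emph{nearly
consecutive}. The \emph{gap number} $g(k;r)$ is the least length that forces a
sequence with the $r$-gap property to contain a $k$-AP.

Gap numbers are tied to the van der Waerden numbers $w(k;r)$, where $w(k;r)$
is the least $N$ for which $[N]$ cannot be split into $r$ sets free of
$k$-APs. The finiteness of either family implies that of the other, as shown
by Rabung \cite{Rabung}, and inequalities of Nathanson \cite{Nathanson} give
\[
g(k;r)\leq r\,w(k;r)
\qquad\text{and}\qquad
w(k;r)\leq g\big((k-1)r+1;\,2r-1\big).
\]

Brown and Hare \cite{BH} showed that $g(k;2)$ grows at least exponentially,
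and Alon and Zaks \cite{AZ} obtained $g(k;r)>r^{k-O_r(\sqrt k)}$. Recently,
Fox and Schildkraut \cite{FS} proved that $g(k;r)=\Omega_r(r^k/k^2)$. The
purpose of this note is to give a simpler proof of their theorem. Their
constant $e^{-11r}$ improves to $1/(600r^2)$ along the way.

\begin{thm}\label{thm1}
For each fixed integer $r\geq 2$, we have $g(k;r)=\Omega_r(r^k/k^2)$ for
$k\geq 2$. More precisely, once $k$ is large enough in terms of $r$,
\[
g(k;r)>\frac{r^{k-2}}{600k^2}.
\]
\end{thm}

The nearly consecutive case is the most interesting one. By the second of
Nathanson's inequalities, the super-exponential lower bound on $w(k;3)$ of Fox
and Hunter \cite{FH} carries over to $g(k;r)$ for $r\geq 5$, and the one on
$w(k;2)$ in a recent preprint of OpenAI \cite{OpenAI} carries over for
$r\geq 3$. That inequality gives nothing for $g(k;2)$, and we use neither
result.

\section{Proof of Theorem \ref{thm1}}

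Applying the local lemma to a random sequence with bounded gaps is the method
of Alon and Zaks \cite{AZ}. From Fox and Schildkraut \cite{FS} we take the
plan of renewing the randomness on a scale proportional to $k$, ruling out
small common differences deterministically, and passing to a subprogression
for intermediate ones.

What is new is the random sequence. The one in \cite{FS} follows a residue
class modulo $r$ between random breakpoints, which are confined to
half-intervals and drawn in dependent pairs to force changes of class. Ours is
a Beatty sequence (the classical coding of a circle rotation) whose speed is
allowed to fluctuate. As a result, symmetry gives the exact probability that
an integer is chosen, in place of the case analysis in \cite{FS}, and
monotonicity rules out small differences, in place of a congruence argument
across several intervals.

We use a standard consequence of the local lemma of Erd\H{o}s and Lov\'asz
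\cite{EL}; compare \cite[Chapter 19]{MR}. It leaves a single sum to estimate
and no weights to choose.

\begin{lem}[Local lemma]\label{lll}
Consider independent random variables and finitely many events, each
determined by a specified nonempty set of at most $K$ of the variables.
Suppose that, for every variable, the probabilities of the events involving it
add up to at most $1/(4K)$. Then some outcome avoids all the events.
\end{lem}

\begin{proof}
Let $\Gamma(B)$ consist of the other events that share a variable with $B$.
The general local lemma \cite[Lemma 5.1.1]{AlSp} gives the conclusion whenever
there are $x_B\in[0,1)$ with
$\mathbb P(B)\leq x_B\prod_{B'\in\Gamma(B)}(1-x_{B'})$ for all $B$. Take
$x_B=2\mathbb P(B)$; the product is then at least
$1-\sum_{B'\in\Gamma(B)}x_{B'}\geq 1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Finitely many values of $k$ affect only the implied constant, so let $k$ be
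large in terms of $r$. Put
\[
m=\frac{rk}{2},\qquad
\beta=\frac1r+\frac2m=\frac{1+4/k}{r}\leq\frac35,\qquad
N=\left\lfloor\frac{\beta^{-k}}{10rk^2}\right\rfloor.
\]
Choose $\theta_0,\theta_1,\ldots\in\mathbb R/\mathbb Z$ independently and
uniformly. Let $f\colon[0,\infty)\to\mathbb R$ be a continuous function such
that, for every integer $j\geq0$, we have $f(jm)\equiv\theta_j\pmod 1$ and
\[
f \text{ is linear on } [jm,(j+1)m], \text{ with slope in }
\left[\frac1r+\frac1m,\ \frac1r+\frac2m\right).
\]
The permitted values of $f((j+1)m)-f(jm)$ fill a half-open interval of length
$1$. So exactly one slope works on $[jm,(j+1)m]$, and it depends only on
$\theta_{j+1}-\theta_j$. Our sequence lists, in increasing order, the elements
of
\[
A=\{n\in[N]:\fr{f(n)}<\beta\}.
\]

\begin{claim}\label{sure}
For every choice of the $\theta_j$, the set $A$
\begin{enumerate}
\item\label{gap} contains at least one of any $r$ consecutive elements of
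$[N]$, and
\item\label{small} contains no $k$-AP with common difference $d\leq k/10$.
\end{enumerate}
\end{claim}

\begin{proof}
For (\ref{gap}), let the elements be $n+1,\ldots,n+r$. As $f(n+r)-f(n)>1$, one
of them, say $a$, satisfies $f(a-1)<z\leq f(a)$ for some integer $z$. All
slopes are less than $\beta$, so $f(a)<z+\beta$ and $a\in A$.

For (\ref{small}), suppose that $A$ contains such a progression. Take every
$r$th term, starting with the first, to get $a_0<\cdots<a_t$ with
$t\geq k/r-1$. Since $a_{i+1}-a_i=rd$, the bounds on the slopes give
\[
f(a_{i+1})-f(a_i)=d+\delta_i,\qquad\text{where}\quad
\frac2k\leq\frac{rd}{m}\leq\delta_i<\frac{2rd}{m}\leq\frac25.
\]
As $\fr{f(a_i)}<3/5$, adding $\delta_i$ causes no wraparound, that is,
$\fr{f(a_{i+1})}=\fr{f(a_i)}+\delta_i$. Hence
$\fr{f(a_t)}\geq 2t/k\geq 2/r-2/k\geq\beta$, contradicting $a_t\in A$.
\end{proof}

\noindent{\bf Probabilities.} Let $n\in[N]$ lie in $[jm,(j+1)m)$, and let $s$
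be the slope of $f$ there. Then $f(n)\equiv\theta_j+s(n-jm)\pmod 1$, so the
event $n\in A$ is determined by $\theta_j$ and $\theta_{j+1}$. We say that $n$
\emph{uses} these two variables. Since $\theta_j$ is uniform and independent
of $\theta_{j+1}-\theta_j$, and hence of $s$, we have
$\mathbb P(n\in A)=\beta$.

\begin{claim}\label{prob}
A $k$-AP in $[N]$ with common difference $d$ lies in $A$ with probability
$\beta^k$ if $d\geq 2m$, and with probability at most $\beta^{k/(10r)}$
otherwise.
\end{claim}

\begin{proof}
Integers at least $2m$ apart use disjoint pairs of variables, so their
memberships in $A$ are mutually independent. This gives the first assertion.
For the second, we may assume $d>k/10$ by (\ref{small}). Taking every $(10r)$th
term then gives at least $k/(10r)$ terms spaced $10rd>2m$ apart.
\end{proof}

\noindent{\bf Applying the local lemma.} Each $k$-AP $P$ in $[N]$ gives an
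event $P\subseteq A$, determined by the at most $2k$ variables that its terms
use. A variable $\theta_j$ is used only by integers in $[(j-1)m,(j+1)m)$, of
which there are $2m=rk$. Each of them lies in at most $k$ of the $k$-APs with a
given difference $d$, and $d<N/(k-1)$. By Claim \ref{prob}, the events
involving $\theta_j$ therefore have total probability at most
\[
rk\cdot k\left(rk\,\beta^{k/(10r)}+\frac{N\beta^k}{k-1}\right)
\leq r^2k^3\left(\frac35\right)^{k/(10r)}+\frac1{10(k-1)}
\leq\frac1{8k},
\]
as $k$ is large. Lemma \ref{lll} with $K=2k$ yields an outcome in which $A$
has no $k$-AP. By (\ref{gap}), this $A$ has the $r$-gap property and at least
$\lfloor N/r\rfloor$ elements. Since $\beta^k\leq e^4r^{-k}$ and $10e^4<600$,
we conclude that
\[
g(k;r)\geq\left\lfloor\frac Nr\right\rfloor+1
>\frac{\beta^{-k}}{10r^2k^2}>\frac{r^{k-2}}{600k^2}.\qedhere
\]
\end{proof}

\noindent{\bf AI usage:} The argument and the text of this note were produced
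by an AI model.

\end{document}
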